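\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\eps{\varepsilon}
\newcommand\Prb{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of sharpness in the $k$-nearest neighbours model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $S_{n,k}$ for the $k$-nearest neighbour graph of a Poisson process of
unit intensity in a square of area $n$. Settling a conjecture of Balister,
Bollob\'as, Sarkar and Walters, Falgas-Ravry and Walters showed that there are
constants $C$ and $\gamma$ such that, for $n>\eps^{-\gamma}$,
\[\Prb(S_{n,k}\text{ connected})\ge\eps\]
implies
\[\Prb(S_{n,k+\lfloor C\log(1/\eps)\rfloor}\text{ connected})>1-\eps.\]
We give a short proof of this theorem, based on random thinning and the scale
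invariance of the model. It assumes no earlier result about $S_{n,k}$.
\end{abstract}

\section*{Introduction}

Take a Poisson process of intensity $1$ in the square $S_n=[0,\sqrt n]^2$, and
form an undirected graph $S_{n,k}$ by linking every point to the $k$ points
closest to it. How large must $k$ be for this graph to be connected?

Xue and Kumar~\cite{XK} showed that the answer has order $\log n$. Balister,
Bollob\'as, Sarkar and Walters~\cite{BBSW1,BBSW2} proved that the threshold is
$(c_*+o(1))\log n$ for a constant $c_*$ between $0.3043$ and $0.5139$, and
Walters~\cite{W} lowered the upper bound to $0.4125$. It was conjectured
in~\cite{BBSW1} that the probability of connectivity climbs from $\eps$ to
$1-\eps$ within a range of $k$ whose length depends only on $\eps$.
Falgas-Ravry and Walters confirmed this in the following form, and our purpose
is to give a simpler proof of their result.

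\begin{theorem}[Theorem 1 of~\cite{FRW}]\label{t:main}
For suitable absolute constants $C,\gamma>0$ the following holds. Let
$0<\eps<1$ and $n>\eps^{-\gamma}$, and suppose that
\[\Prb(S_{n,k}\text{ is connected})\ge\eps.\]
Then
\[\Prb(S_{n,k+\lfloor C\log(1/\eps)\rfloor}\text{ is connected})>1-\eps.\]
\end{theorem}

In Gilbert's disc model~\cite{G}, where points are linked if they are within a
fixed distance, connectivity is governed by isolated vertices
(Penrose~\cite{P}), and the probability of these can be computed. For $S_{n,k}$
no such description of the typical obstacle is available. One has to compare
the probabilities of an obstacle at two values of $k$ without knowing either.

In~\cite{FRW} this is done by deleting points from a region of unusually high
density. That small components come with such a region is shown by estimating
areas around their hexagonal hulls, and depends numerically on the bound
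$k>0.3\log n$ from~\cite{BBSW1}. The proof also imports the uniqueness of the
large component~\cite{BBSW1,BBSW2} and the theorem of~\cite{W} that small
components avoid the boundary of $S_n$.

We need none of these ingredients. In place of a dense region we use an
\emph{empty} one, of area proportional to $k$, whose existence is almost
immediate. Suppose that $S_{n,k+L}$ has a small component, and delete each
point independently with probability a small multiple of $L/(k+L)$. At least
half the time the remaining points have a small component at level $k$. The
deleted points form an independent Poisson process, and they have all missed
the empty region, an event of probability $O(e^{-cL})$. The remaining points
have slightly too low an intensity, but we can restore it by shrinking the
picture, which does not change nearest neighbours. So increasing $k$ by $L$
makes small components exponentially rarer in $L$.

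Several ideas are borrowed. The observation that deleting $L$ points costs at
most $L$ neighbours is central to~\cite{FRW}, and random deletion was used for
this model in~\cite{BBSW3} to study higher connectivity. The reduction to
independent local events, and the linking of points in adjacent tiles,
follow~\cite{BBSW2}. Falgas-Ravry~\cite{FR} exploited an empty tile to show
that small components lie far apart. A related pairing of thinning with
sprinkling is used by Christoph, Hunter and Sudakov~\cite{CHS} for random
induced subgraphs.

\subsection*{Outline of Paper}

Section~\ref{s:local} shows that, typically, a disconnected graph has a small
component and an empty tile close together. Section~\ref{s:thin} contains the
thinning argument, which is the new step. In Section~\ref{s:main} we sum over
all locations and obtain Theorem~\ref{t:main}.

\section{Local witnesses to disconnection}\label{s:local}

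For a finite set $\cP\subset\mathbb R^2$, let $G_k(\cP)$ be its $k$-nearest
neighbour graph. Explicitly, the \emph{discs of} a pair $uv$ are the two open
discs of radius $|u-v|$ centred at $u$ and at $v$, and $uv$ is an edge if one
of its discs contains at most $k$ points of $\cP$, counting the centre. This
graph increases with $k$ and is unchanged by dilations of the plane.

Throughout, $n$ is assumed to exceed a sufficiently large absolute constant
$n_0$. We first dispose of small $k$, using a square version of a construction
from~\cite{BBSW1} (see also~\cite{XK}).

\begin{lemma}\label{l:smallk}
If $k\le\frac1{100}\log n$, then $\Prb(S_{n,k}\text{ is connected})\le1/n$.
\end{lemma}

\begin{proof}
Consider a $7\times7$ array of squares of side $s$ in $S_n$, where
$s^2=\frac1{50}\log n\ge2k$. Call it a \emph{trap} if the central square and
the $24$ outermost squares each contain more than $k$ points, while the other
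$24$ squares are empty. By Chebyshev's inequality a square contains more than
$k$ points with probability at least $1/2$, so the array is a trap with
probability at least $2^{-25}n^{-24/50}$. There is room for $\Omega(n/\log n)$
disjoint arrays, so the probability that there is no trap is at most
$e^{-\sqrt n}\le1/n$.

Let $u$ be a vertex in the central square of a trap and $v$ a vertex outside
that square. The segment $uv$ meets an outermost square at some point $w$, and
$|u-w|\ge2s$. Since the squares have diameter less than $2s$, the disc of $uv$
centred at $u$ contains the central square, and the one centred at $v$ contains
the square of $w$. Thus $uv$ is not an edge, and $S_{n,k}$ is disconnected.
\end{proof}

We now fix three absolute constants. Let $N$ be an integer large enough that
\begin{equation}\label{e:N}
2e^{-N/2}\le e^{-200}\qquad\text{and}\qquad e^2N^{-1/49}\le e^{-200},
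\end{equation}
and set $J=200N$ and $R=2N(J+1)$. Let $K$ be an integer with
\[\tfrac1{100}\log n\le K\le\sqrt n;\]
it will be the larger of the two values of $k$ that we compare. Put
$m=\lfloor\sqrt{nN/K}\rfloor$ and $\mu=n/m^2$. As $n$ is large,
\[K/N\le\mu\le2K/N,\qquad m\ge10R,\qquad m^2=O(n/\log n).\]
From now on $\cP$ is a Poisson process of intensity $\mu$ in $S=[0,m]^2$. By
rescaling, we may identify $S_{n,k}$ with $G_k(\cP)$ for every $k$.

Divide $S$ into $m^2$ unit squares, called \emph{tiles}; we ignore the null
event that a point of $\cP$ lies on the boundary of one. A \emph{block} is an
$N\times N$ array of tiles. A set of tiles is \emph{connected} if it is
connected under the relation of sharing a side. Write
\[Z=S\cap\mathbb Z^2\qquad\text{and}\qquad
B(x,r)=S\cap\bigl(x+[-r,r]^2\bigr).\]
For $z\in Z$ and $1\le j\le J$, the $j$th \emph{ring} about $z$ consists of the
tiles of $B(z,2N(j+1))$ that are not in $B(z,2Nj)$. All these rings lie in
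$B(z,R)$, which cannot meet two opposite sides of $S$. Each ring is therefore a
full frame, a U-shape or an L-shape, and in particular is connected.

Say that $\cP$ is \emph{good} if
\begin{enumerate}
\item[(i)] every block contains more than $K$ points;
\item[(ii)] every tile contains at most $K/49$ points;
\item[(iii)] for every $z\in Z$, some ring about $z$ has no empty tile.
\end{enumerate}

\begin{lemma}\label{l:good}
$\cP$ is good with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
A Poisson variable $Y$ of mean $a$ satisfies $\mathbb E\,t^Y=e^{(t-1)a}$. We
apply Markov's inequality to $t^Y$. For a block, $a\ge NK$, and taking $t=1/2$
shows that it violates (i) with probability at most $2^Ke^{-NK/2}$. For a tile,
$a\le2K/N$, and taking $t=N$ shows that it violates (ii) with probability at
most $e^{2K}N^{-K/49}$. A ring has an empty tile with probability at most
$4R^2e^{-\mu}$, and the rings about $z$ are disjoint, so $z$ violates (iii)
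with probability at most $(4R^2)^Je^{-J\mu}$.

By \eqref{e:N} and the choice of $J$, all three bounds are
$O(e^{-200K})=O(n^{-2})$. There are only $O(n/\log n)$ blocks, tiles and points
of $Z$, so a union bound completes the proof.
\end{proof}

\begin{lemma}\label{l:witness}
Let $\cP$ be good. Then every edge of $G_K(\cP)$ is shorter than $2N$. If
$G_K(\cP)$ is disconnected, then for some $z\in Z$ the box $B(z,R)$ contains
both an empty tile and an entire component of $G_K(\cP)$.
\end{lemma}

\begin{proof}
If $|u-v|\ge2N$ then each disc of $uv$ contains a block, so by (i) $uv$ is not
an edge. On the other hand, if $u$ and $v$ lie in the same tile, or in tiles
sharing a side, then $|u-v|<3$. Each disc of $uv$ then meets at most $49$
tiles, so by (ii) $uv$ is an edge. Consequently, \emph{the points in a
connected set of nonempty tiles all belong to one component.}

Suppose that $G_K(\cP)$ is disconnected. The boxes $B(z,2N)$, $z\in Z$, cover
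$S$. The boxes of two neighbouring lattice points have a block, and hence a
vertex, in common. So some $B(z,2N)$ meets two different components, and must
therefore contain an empty tile.

By (iii), there is a ring about $z$ whose points all belong to one component.
At least one of our two components has no vertex in this ring. Since the ring
has width $2N$, no edge can jump over it, and so that component lies in
$B(z,R)$.
\end{proof}

Let $F_z$ be the event that $\cP$ is good and $B(z,R)$ contains both an empty
tile and an entire component of $G_K(\cP)$. The symmetries of $S$ allow us to
restrict attention to $Z_0=Z\cap[0,m/2]^2$, and the last two lemmas give
\begin{equation}\label{e:union}
\Prb(S_{n,K}\text{ is not connected})\le\frac1n+4\sum_{z\in Z_0}\Prb(F_z).
\end{equation}

\section{Small components survive thinning}\label{s:thin}

In this section we compare $F_z$ with a local obstacle at a lower level $k$.
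For $x\in S$ and $r>0$, let $A_k(x,r)$ be the family of finite sets
$\cQ\subset S$ with the following property: there is a nonempty set
$X\subseteq\cQ\cap B(x,r)$ such that no edge of $G_k(\cQ)$ of length at most
$r$ joins $X$ to $\cQ\setminus X$.

If $u\in B(x,r)$ and $|u-v|\le r$, then both discs of $uv$ lie in
$x+[-3r,3r]^2$. Hence whether $\cQ\in A_k(x,r)$ depends only on
$\cQ\cap B(x,3r)$.

Suppose that $K=k+L$, where $k$ and $L$ are positive integers, and set
\[\delta=\frac{L}{2R^2K},\qquad\lambda=\sqrt{1-\delta},\qquad
c=\frac1{2NR^2}.\]
Note that $1/2\le\lambda\le1$ and $\delta\mu\ge cL$.

\begin{lemma}\label{l:thin}
For every $z\in Z_0$,
\[\Prb(F_z)\le8R^2e^{-cL}\,\Prb\bigl(\cP\in A_k(\lambda z,\lambda R)\bigr).\]
\end{lemma}

\begin{proof}
Delete each point of $\cP$ independently with probability $\delta$, and let
$\cQ$ be the set of surviving points. By the colouring theorem for Poisson
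processes~\cite[Section~5.1]{K}, $\cQ$ and $\cP\setminus\cQ$ are independent
Poisson processes in $S$, of intensities $\lambda^2\mu$ and $\delta\mu$
respectively.

Condition on a pointset $\cP$ for which $F_z$ holds, and let
$X\subseteq B(z,R)$ be a component of $G_K(\cP)$. The box $B(z,3R)$ has at most
$36R^2$ tiles, so by (ii) it contains at most $R^2K$ points. On average at most
$L/2$ of these are deleted. By Markov's inequality, with probability at least
$1/2$ no more than $L$ are deleted.

We claim that in this case $X\cap\cQ$ witnesses $\cQ\in A_k(z,R)$. It is
nonempty, because every vertex of $G_K(\cP)$ has degree at least $K$ and so
$|X|>K>L$. Now let $uv$ be an edge of $G_k(\cQ)$ of length at most $R$, with
$u\in X$. One of its discs contains at most $k$ surviving points, and that disc
contains at most $L$ deleted points. Thus $uv$ is an edge of $G_K(\cP)$, and
$v\in X$. This proves the claim.

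The event $F_z$ also implies that some tile of $B(z,R)$ contains no deleted
point. Removing the conditioning, and using the independence of $\cQ$ and
$\cP\setminus\cQ$, we obtain
\begin{align*}
\tfrac12\Prb(F_z)
&\le\Prb\bigl(\cQ\in A_k(z,R)\text{ and $\cP\setminus\cQ$ misses some tile of
$B(z,R)$}\bigr)\\
&\le\Prb\bigl(\cQ\in A_k(z,R)\bigr)\cdot4R^2e^{-\delta\mu}.
\end{align*}

Finally we rescale. Since $z\in[0,m/2]^2$ and $m\ge10R$, the boxes $B(z,3R)$
and $B(\lambda z,3\lambda R)$ reach neither the top nor the right side of $S$.
The other two sides lie on the coordinate axes, so the dilation
$x\mapsto\lambda x$ maps the first box onto the second. It carries
$\cQ\cap B(z,3R)$ to a Poisson process of intensity $\mu$ in
$B(\lambda z,3\lambda R)$, and it preserves nearest neighbours. Therefore
\[\Prb\bigl(\cQ\in A_k(z,R)\bigr)
=\Prb\bigl(\cP\in A_k(\lambda z,\lambda R)\bigr),\]
and the lemma follows from $\delta\mu\ge cL$.
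\end{proof}

\section{The width of the connectivity threshold for $S_{n,k}$}\label{s:main}

It remains to see that if $S_{n,k}$ has a reasonable chance of being connected,
then the expected number of local obstacles at level $k$ cannot be large. We
keep the notation of the previous section.

\begin{lemma}\label{l:count}
If $\Prb(S_{n,k}\text{ is connected})\ge\eps\ge2/n$, then
\[\sum_{z\in Z_0}\Prb\bigl(\cP\in A_k(\lambda z,\lambda R)\bigr)
\le36R^2\log(2/\eps).\]
\end{lemma}

\begin{proof}
Write $E_z$ for the event $\cP\in A_k(\lambda z,\lambda R)$. If $\cP$ is good,
then by Lemma~\ref{l:witness} all edges of $G_k(\cP)\subseteq G_K(\cP)$ are
shorter than $2N\le\lambda R$, and by (i) there are vertices outside
$B(\lambda z,\lambda R)$. So for good $\cP$ each $E_z$ forces $G_k(\cP)$ to be
disconnected. By Lemma~\ref{l:good}, the probability that no $E_z$ occurs is
thus at least $\eps-1/n\ge\eps/2$.

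Split $Z_0$ into $36R^2$ classes according to the residues of the two
coordinates modulo $6R$. Within a class $W$ the boxes $B(\lambda z,3\lambda R)$
have disjoint interiors, so the events $E_z$ are independent and
\[\frac\eps2\le\prod_{z\in W}\bigl(1-\Prb(E_z)\bigr)
\le\exp\Bigl(-\sum_{z\in W}\Prb(E_z)\Bigr).\]
Take logarithms and sum over the classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\eps>1/2$ then $\eps>1-\eps$, and the result follows from monotonicity in
$k$. So let $\eps\le1/2$. Choose $\gamma\ge3$ with $2^\gamma\ge n_0$; then
$n>\eps^{-\gamma}$ gives $n>n_0$ and $1/n<\eps/4$. In particular,
Lemma~\ref{l:smallk} shows that $k>\frac1{100}\log n$. Put
$L=\lfloor C\log(1/\eps)\rfloor\ge1$, where the constant $C\ge2$ is chosen
below.

Suppose first that $k+L>\sqrt n$, and take $K=\lfloor\sqrt n\rfloor$. By
Lemma~\ref{l:witness}, $G_K(\cP)$ is connected whenever $\cP$ is good and no
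tile is empty. Hence
\[\Prb(S_{n,k+L}\text{ is not connected})
\le\frac1n+m^2e^{-K/N}\le\frac2n<\eps.\]

Otherwise take $K=k+L$. Combining \eqref{e:union} with Lemmas~\ref{l:thin}
and~\ref{l:count}, we get
\[\Prb(S_{n,k+L}\text{ is not connected})
\le\frac1n+1152R^4e^{-cL}\log(2/\eps).\]
Since $e^{-cL}\le e^c\eps^{cC}\le2\eps^{cC}$ and $\log(2/\eps)\le1/\eps$, the
last term is at most $2304R^4\eps^{cC-1}$. We now choose $C$ so that
$2^{cC-2}\ge4608R^4$. As $\eps\le1/2$, this term is then at most $\eps/2$, and
the whole right-hand side is less than $\eps$.
\end{proof}

\end{document}
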